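\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title[Optimal pinching along rational curves]
      {Optimal holomorphic sectional curvature pinching along rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best possible local pinching of positive holomorphic sectional curvature along a non-free rational curve, in every dimension and for every normal bundle. The bound improves a recent theorem of Wang and requires only one negative summand in the normal bundle. We prove its optimality by constructing K\"ahler metrics near the curve. On compact surfaces we find a further, global obstruction in terms of the anticanonical volume. It shows that the optimal pinching constant of the Hirzebruch surface $\mathbb F_d$, among all K\"ahler metrics, has order $d^{-2}$. The previous upper bound was $1/25$.
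\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}
Throughout, $(M^n,g)$ is a connected K\"ahler manifold, $n\ge2$, whose holomorphic sectional curvature $H(v)=R(v,\bar v,v,\bar v)/|v|^4$ is positive. We write $TM$ for the holomorphic tangent bundle, and $H_{\min}(p)$, $H_{\max}(p)$ for the extreme values of $H$ at $p$. The local pinching constant of $g$ on a set $Z\subset M$ is
\[
\lambda_Z(g):=\inf_{p\in Z}\frac{H_{\min}(p)}{H_{\max}(p)}.
\]

Hitchin \cite{Hitchin} showed that compact K\"ahler surfaces with $H>0$ are rational, and he found such metrics on the Hirzebruch surfaces $\FF_d=\mathbb P(\OO\oplus\OO(-d))$. Zhang \cite{Zhang} has recently found them on all rational surfaces. Alvarez, Chaturvedi, and Heier \cite{ACH} computed that the best of Hitchin's metrics on $\FF_d$ has pinching constant $(2d+1)^{-2}$. Yang and Zheng \cite{YZ} classified the compact manifolds with $\lambda_M(g)\ge1/2$. They also bounded the pinching of $U(2)$-invariant metrics on $\FF_d$ by $d^{-2}$, and asked for the value of
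\[
\Lambda_{\FF_d}:=\sup\{\lambda_{\FF_d}(g): g\text{ K\"ahler},\ H>0\}.
\]

The starting point of this paper is a theorem of Wang \cite{Wang}, which assumes no symmetry. It involves the continuous, strictly decreasing function
\[
\Phi(\mu):=
\begin{cases}
\frac12-\mu,&0<\mu\le\frac14,\\[2pt]
(1+4\mu)^{-2},&\mu\ge\frac14.
\end{cases}
\]
For a smooth rational curve $C\subset M$ whose normal bundle has degree $-d<0$, Wang estimates $\lambda_C(g)$ in terms of the second fundamental form and deduces the metric-independent bound
\begin{equation}\label{wang}
\lambda_C(g)\le\Phi\left(\frac{\min\{d/2,1\}}{n-1}\right).
\end{equation}
From this he proves the conjecture of Yang and Zheng that $\CP^2$ and $\CP^1\times\CP^1$ are the only compact surfaces with $\lambda_M(g)>1/9$. He also obtains $\Lambda_{\FF_1}=1/9$, $\Lambda_{\FF_2}=1/25$, and $\Lambda_{\FF_d}\le1/25$ for $d\ge3$.

The estimate \eqref{wang} has two limitations. It does not apply when the negative summands of the normal bundle are balanced by positive ones, and it does not improve once $d\ge2$. We replace \eqref{wang} by the optimal bound for each normal bundle, which removes the first limitation. The second turns out to be unavoidable for general $M$, and we overcome it on compact surfaces by a global argument.

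\subsection{Main results}
For a nonconstant holomorphic map $f\colon\CP^1\to M$, write $f^*TM=\bigoplus_j\OO(a_j)$ and put
\[
k:=\sum_ja_j=\deg f^*K_M^{-1},\qquad a:=-\min_ja_j,\qquad k_+:=\max\{k,0\}.
\]
The map is \emph{free} if $a\le0$. Suppose that $f$ is an embedding with normal bundle $N=\bigoplus_j\OO(b_j)$. Every map from $f^*TM$ to a negative line bundle factors through $N$. Hence $f$ is non-free exactly when some $b_j$ is negative, and then
\begin{equation}\label{ka}
k=2+\sum_jb_j,\qquad a=-\min_jb_j.
\end{equation}
For $a\ge1$, define
\[
\mu_*(n,k,a):=\frac{a}{(n-1)a+k_+}.
\]

\begin{theorem}\label{main1}
Let $n\ge2$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=2pt]
\item If $(M^n,g)$ is K\"ahler with $H>0$, and $C$ is the image of a non-free map $f\colon\CP^1\to M$, then
\[
\lambda_M(g)\le\lambda_C(g)\le\Phi\bigl(\mu_*(n,k,a)\bigr).
\]
\item Let $N=\bigoplus_{j=1}^{n-1}\OO(b_j)$ have a negative summand, and define $k,a$ by \eqref{ka}. For every $0<\lambda<\Phi(\mu_*(n,k,a))$ there is a K\"ahler manifold $(M^n,g)$ with $H>0$ and $\lambda_M(g)\ge\lambda$ that contains a smooth rational curve with normal bundle $N$.
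\end{enumerate}
\end{theorem}

\begin{remark}
As in \eqref{wang}, no compactness or completeness is assumed. The manifolds in (ii) are small neighbourhoods of the curve. For $d=1$, the theorem says that the optimal constant in \eqref{wang} is $\Phi(1/n)$ rather than $\Phi(1/(2n-2))$. This is a strict improvement for all $n\ge3$: it gives $9/49$ in place of $1/4$ when $n=3$, and $1/4$ in place of $1/3$ when $n=4$. For $d\ge2$, part (ii) shows that \eqref{wang} is optimal. For nonnegative normal degree, and for singular curves, \eqref{wang} gives no bound.
\end{remark}

In particular, pinching above Wang's constant for $d=1$ rules out much more than negative normal degree.

\begin{corollary}\label{free}
Let $(M^n,g)$ be compact, with $n\ge3$, $H>0$, and $\lambda_M(g)>\frac{n-2}{2n-2}$. Then $M$ is Fano and every rational curve of anticanonical degree at most $n-1$ is free. If moreover $b_2(M)=1$, then $M$ is rational homogeneous.
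\end{corollary}

The last assertion depends on the recent preprint \cite{Convex}, which is used nowhere else in this paper.

By Theorem~\ref{main1}(ii), a neighbourhood of a $(-d)$-curve in a surface can have pinching arbitrarily close to $1/25$, however large $d$ is. Compact surfaces behave differently. Let $\chi(M)$ be the topological Euler characteristic, and let $\vol(D)=\limsup_{m\to\infty}2h^0(mD)/m^2$ be the volume of a divisor $D$ on a surface.

\begin{theorem}\label{main2}
Let $(M^2,g)$ be a compact K\"ahler surface with $H>0$ and $\lambda_M(g)\ge s^{-2}$, where $s>5$. Then
\begin{equation}\label{volume}
\chi(M)\ge\frac{\sqrt6}{s-5}\bigl(\vol(-K_M)-K_M^2\bigr)+\frac{\sqrt2}{s+5/2}\,\vol(-K_M).
\end{equation}
\end{theorem}

This improves \eqref{wang} on every compact surface, for every $d\ge3$.

\begin{corollary}\label{compact}
If a compact K\"ahler surface $(M,g)$ with $H>0$ contains a smooth rational curve with $C^2=-d\le-3$, then
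\[
\lambda_M(g)\le\left(5+\frac1{15}\max\Bigl\{1,\frac{(d-2)^2}{d\,\chi(M)}\Bigr\}\right)^{-2}.
\]
\end{corollary}

On Hirzebruch surfaces it gives the correct order of magnitude.

\begin{corollary}\label{hirzebruch}
For every $d\ge3$,
\[
\frac1{(2d+1)^2}\le\Lambda_{\FF_d}\le
\min\left\{\frac{8-4\sqrt3}{(d+1)^2},\ \Bigl(5+\frac{\sqrt6\,(d-2)^2}{4d}\Bigr)^{-2}\right\}.
\]
\end{corollary}

The lower bound is that of \cite{ACH}. Since $8-4\sqrt3<1.072$, Hitchin's metrics are optimal among all K\"ahler metrics up to a factor smaller than $4.3$, uniformly in $d$. We do not determine the exact value of $\Lambda_{\FF_d}$ for $d\ge3$.

\section{Pinching obstruction from non-free curves}

The following pointwise estimate is due to Wang \cite[Lemma~2.1]{Wang}. We recall the proof, because both its intermediate inequality and its extremal case are needed later. Set
\[
\alpha_\mu:=\min\Bigl\{1,\frac1{2\mu(1+4\mu)}\Bigr\}.
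\]

\begin{lemma}\label{two-plane}
Suppose that $H>0$ at $p$, and that $R(u,\bar u,w,\bar w)\le-\mu H(u)$ for some $\mu>0$ and some orthonormal $u,w\in T_pM$. Then $\lambda_{\{p\}}(g)\le\Phi(\mu)$.
\end{lemma}

\begin{proof}
Order the two vectors and rescale so that $\alpha:=H(u)\le H(w)=1$. Then $y:=-R(u,\bar u,w,\bar w)\ge\mu\alpha$. The mean over $\theta$ of $H(\sqrt t\,u+e^{i\theta}\sqrt{1-t}\,w)$ is $\alpha t^2-4yt(1-t)+(1-t)^2$. Take $t=(1+2y)/(1+\alpha+4y)$, where this is smallest. Since $H_{\max}(p)\ge1$, we get
\begin{equation}\label{pointwise}
0<\lambda_{\{p\}}(g)\le\frac{\alpha-4y^2}{1+\alpha+4y}.
\end{equation}
The right side is at most $\alpha(1-4\mu^2\alpha)/(1+(1+4\mu)\alpha)$. The derivative of this expression in $\alpha$ has the sign of $1-2\mu(1+4\mu)\alpha$. Its maximum on $(0,1]$ is therefore attained at $\alpha_\mu$, where it equals $\Phi(\mu)$.
\end{proof}

Wang integrates the trace of the curvature over the normal bundle. We compare the trace with the curvature of the most negative quotient. The two give opposite bounds for the integral of $H$ along the curve.

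\begin{proof}[Proof of Theorem~\ref{main1}\textup{(i)}]
Put $\mu=\mu_*(n,k,a)$ and suppose that $\lambda_C(g)>\Phi(\mu)$. By Lemma~\ref{two-plane}, every orthonormal pair at a point of $C$ satisfies
\begin{equation}\label{lower}
R(u,\bar u,w,\bar w)>-\mu H(u).
\end{equation}
Away from the finitely many zeros of $df$, let $e$ be a unit vector in the image of $df$. Set
\[
A:=\frac1{2\pi}\int_{\CP^1}H(e)\,f^*\omega_g.
\]

Choose a surjection $f^*TM\to\OO(-a)$, and let $\nu$ be a local unit vector orthogonal to its kernel. The composite $\OO(2)=T\CP^1\to f^*TM\to\OO(-a)$ is zero, so $\nu\perp e$. Curvature increases in quotient bundles. Thus the curvature form of the quotient metric on $\OO(-a)$ is at least $R(e,\bar e,\nu,\bar\nu)f^*\omega_g$. Integrating and using \eqref{lower}, we obtain $-a>-\mu A$, that is, $\mu A>a$.

On the other hand, summing \eqref{lower} over a unitary basis of $e^\perp$ gives
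\[
\Ric(e,\bar e)>\bigl(1-(n-1)\mu\bigr)H(e)=\frac{k_+\mu}{a}H(e).
\]
Integration yields $k>k_+\mu A/a\ge k_+$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{free}]
For $n\ge3$ the hypothesis reads $\lambda_M(g)>\Phi(1/(2n-2))$. So \eqref{lower} holds on $M$ with $\mu=1/(2n-2)$. Hence $\Ric(e,\bar e)>H(e)/2>0$ for all unit vectors $e$, and $M$ is Fano. A non-free curve with $k\le n-1$ would have $\mu_*(n,k,a)\ge1/(2n-2)$, contrary to Theorem~\ref{main1}(i).

Now let $b_2(M)=1$, and let $\iota$ be the least anticanonical degree of a rational curve. If $\iota\ge n$, then $M$ is a projective space or a quadric \cite{DH}. Otherwise, take a component of the normalized space of rational curves of degree $\iota$. It is proper because $\iota$ is minimal. All its members are free, so it is also covering. By \cite[Theorem~35.2]{Convex}, a projective manifold of Picard number one with a proper covering component consisting of free curves is rational homogeneous.
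\end{proof}

\section{Optimality of the bound}

A \emph{K\"ahler curvature tensor} on a Hermitian vector space is a tensor with the algebraic symmetries of the curvature of a K\"ahler metric. Such tensors correspond bijectively, through $R(v,\bar v,v,\bar v)$, to real polynomials of bidegree $(2,2)$. The first lemma reduces Theorem~\ref{main1}(ii) to a problem about Hermitian bundles on $\CP^1$.

\begin{lemma}\label{realization}
Let $(E,h)$ be a Hermitian holomorphic bundle of rank $n$ on $C=\CP^1$, with Chern curvature $R^h$, which contains $TC$ as a holomorphic subbundle. Let $R$ be a smooth field of K\"ahler curvature tensors on the fibres of $E$ such that
\begin{equation}\label{compatible}
R(v,\bar v,\xi,\bar\eta)=R^h(v,\bar v,\xi,\bar\eta)\qquad(v\in TC,\ \xi,\eta\in E).
\end{equation}
Then $C$ embeds in a K\"ahler manifold $(M^n,g)$ so that $(TM|_C,g)=(E,h)$, compatibly with the inclusions of $TC$, and so that the curvature tensor of $g$ along $C$ is $R$.
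\end{lemma}

\begin{proof}
In this proof Greek indices run from $0$ to $n-1$, Latin indices run from $1$ to $n-1$, and repeated indices are summed.

\smallskip
\emph{Step 1: one chart.}
Over the affine chart $\CC$ with coordinate $z$, choose a holomorphic frame $e_0=\partial_z,e_1,\dots,e_{n-1}$ of $E$. On $\CC\times\CC^{n-1}$ use coordinates $x^0=z$ and $x=(x^i)$, and identify $e_\alpha$ with $\partial/\partial x^\alpha$ along $x=0$. Let $\Gamma_{0\beta}^\gamma=\Gamma_{\beta0}^\gamma$ be the coefficients of the Chern connection of $h$. By \eqref{compatible}, the equation
\begin{equation}\label{christoffel}
h_{\gamma\bar\delta}\,\partial_{\bar z}\Gamma_{\alpha\beta}^\gamma=-R_{\alpha\bar0\beta\bar\delta}
\end{equation}
holds when $\alpha=0$ or $\beta=0$. Solving $\bar\partial$-equations on $\CC$, choose functions $\Gamma_{ij}^\gamma=\Gamma_{ji}^\gamma$ so that it holds for all indices. Put
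\[
T_{\alpha\beta\bar\delta}=h_{\gamma\bar\delta}\Gamma_{\alpha\beta}^\gamma,\qquad
Q_{ij\bar p\bar q}=h_{\gamma\bar\delta}\Gamma_{ij}^\gamma\overline{\Gamma_{pq}^\delta}-R_{i\bar pj\bar q},
\]
and note that $T_{0\beta\bar\delta}=\partial_zh_{\beta\bar\delta}$. Choose a real function $u$ and complex functions $u_i$, $u_{ij}=u_{ji}$ on $\CC$ with
\[
\partial_z\partial_{\bar z}u=h_{0\bar0},\qquad
\partial_{\bar z}u_i=h_{i\bar0},\qquad
\partial_{\bar z}u_{ij}=T_{ij\bar0}.
\]
Consider the real function
\[
\varphi=u+h_{i\bar j}x^i\bar x^j
+\operatorname{Re}\bigl(2u_ix^i+u_{ij}x^ix^j+T_{ij\bar p}x^ix^j\bar x^p\bigr)
+\tfrac14Q_{ij\bar p\bar q}x^ix^j\bar x^p\bar x^q.
\]
Along $x=0$ its derivatives satisfy
\[
\varphi_{\alpha\bar\beta}=h_{\alpha\bar\beta},\qquad
\varphi_{\alpha\beta\bar\delta}=T_{\alpha\beta\bar\delta},\qquad
\varphi_{ij\bar p\bar q}=Q_{ij\bar p\bar q}.
\]
Thus $\varphi$ is a K\"ahler potential near $x=0$, with metric $h$ and Christoffel symbols $\Gamma$ along $x=0$. By \eqref{christoffel} and the K\"ahler symmetries, its curvature components with at least one index $0$ agree with those of $R$. The remaining components agree by the choice of $Q$.

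\smallskip
\emph{Step 2: the transition map.}
Repeat Step 1 over the chart $z'=1/z$, obtaining coordinates $(z',x')$ and a potential $\varphi'$. Let $F_0$ be the holomorphic map on $\CC^*\times\CC^{n-1}$, affine in $x$, such that $F_0(z,0)=(1/z,0)$ and $dF_0$ is the change of frame of $E$ along $x=0$. The potentials $\varphi$ and $\varphi'\circ F_0$ define the same metric and the same curvature along $x=0$.

Let $\widetilde\Gamma$ be the Christoffel symbols of $\varphi'\circ F_0$ along $x=0$, and put $S=\Gamma-\widetilde\Gamma$. Both connections induce the Chern connection of $h$, so $S_{0\beta}^\gamma=0$. Both satisfy \eqref{christoffel}, so $S_{ij}^\gamma$ is holomorphic on $\CC^*$. The map
\[
F_1\colon x^\gamma\longmapsto x^\gamma+\tfrac12S_{ij}^\gamma(z)x^ix^j
\]
is therefore holomorphic. It is the identity to first order along $x=0$, and pulling back by it adds $S$ to the Christoffel symbols there.

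Put $F=F_0\circ F_1$ and $\theta=\varphi'\circ F-\varphi$. The two potentials now have the same metric, Christoffel symbols and curvature along $x=0$. Hence
\[
\theta_{\alpha\bar\beta}=\theta_{\alpha\beta\bar\gamma}=\theta_{\alpha\beta\bar\gamma\bar\delta}=0\qquad\text{along }x=0.
\]
In particular $\theta(z,0)$ is harmonic, and $\theta_i(z,0)$, $\theta_{ij}(z,0)$ are holomorphic. So
\[
\widehat\theta:=\theta-\theta(z,0)-\operatorname{Re}\bigl(2\theta_i(z,0)x^i+\theta_{ij}(z,0)x^ix^j\bigr)
\]
differs from $\theta$ by a pluriharmonic function. Moreover, $\partial_x^I\partial_{\bar x}^J\widehat\theta$ vanishes identically along $x=0$ whenever $|I|,|J|\le2$. This property is preserved by multiplication by a smooth function of $z$ and by differentiation in $z,\bar z$.

Choose a real smooth function $\zeta(z)$ that is $0$ for $|z|\le3/8$ and $1$ for $|z|\ge2/5$. Then $\varphi+\zeta\widehat\theta$ still has metric $h$ and curvature $R$ along $x=0$. For $|z|>2/5$ it defines the same K\"ahler form as $\varphi'\circ F$.

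\smallskip
\emph{Step 3: gluing.}
For small $\eps_0$, the map $F$ is a biholomorphism from $V=\{1/3<|z|<3,\ |x|<\eps_0\}$ onto its image. Let
\[
X=\{|z|<2,\ |x|<\eps\},\qquad X'=\{|z'|<2,\ |x'|<\eps\},\qquad W=X\cap V\cap F^{-1}(X').
\]
For small $\eps$, the set $W$ lies in $\{|z|>2/5\}$ and is relatively compact in $V$. The graph of $F|_W$ is then closed in $X\times X'$, so gluing $X$ to $X'$ by $F|_W$ gives a Hausdorff complex manifold $M$. The zero sections glue to $C$. After decreasing $\eps$, the potentials $\varphi+\zeta\widehat\theta$ and $\varphi'$ define the required metric.
\end{proof}

Fix $0<\lambda<1/2$. On an $n$-dimensional Hermitian space, let $\mathcal K$ be the set of K\"ahler curvature tensors with $H_{\min}>\lambda H_{\max}$. This inequality forces $H>0$. Since $H_{\min}-\lambda H_{\max}$ is concave in $R$, the set $\mathcal K$ is an open convex cone. Call a Hermitian form $B$ \emph{admissible} for a line $\CC e$ if
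\[
B=R(e,\bar e,\cdot,\bar\cdot\,)\qquad\text{for some }R\in\mathcal K.
\]
The forms admissible for a given line make up a convex cone.

\begin{lemma}\label{cone}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=1pt]
\item Admissibility is an open condition on the pair $(\CC e,B)$.
\item The identity form is admissible for every line.
\item If $\lambda<\Phi(\mu)$, then $\diag(1,-\mu,\dots,-\mu)$ is admissible for the first coordinate line.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a unitary basis starting with $e_0=e$. The components $R_{0\bar0\alpha\bar\beta}$ of a K\"ahler curvature tensor can be any Hermitian matrix. So the linear map $R\mapsto R(e,\bar e,\cdot,\bar\cdot\,)$ is surjective, hence open. Together with the unitary invariance of $\mathcal K$, this proves (i).

Write $v=v_0e+v'$ with $v'\perp e$. For real numbers $\alpha,\gamma$, the tensor defined by
\[
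R(v,\bar v,v,\bar v)=\alpha|v_0|^4+4\gamma|v_0|^2|v'|^2+|v'|^4
\]
has $R(e,\bar e,\cdot,\bar\cdot\,)=\diag(\alpha,\gamma,\dots,\gamma)$. For $\alpha=\gamma=1$ it satisfies $1\le H\le3/2$, which gives (ii). For $\alpha=\alpha_\mu$ and $\gamma=-\mu\alpha_\mu$ it has $H_{\max}=1$, and $H_{\min}=\Phi(\mu)$ by the computation in Lemma~\ref{two-plane}. This gives (iii).
\end{proof}

Equality in the proof of Theorem~\ref{main1}(i) suggests a split bundle whose $n-1$ negative summands all have the same degree. Its positive summand usually has degree greater than $2$, so it cannot be $TC$. We correct this by an arbitrarily small change of the holomorphic structure, modelled on the smoothing of cusps. The tangent line then turns rapidly near finitely many points, and Lemma~\ref{cone}(ii) allows it to do so.

\begin{proof}[Proof of Theorem~\ref{main1}\textup{(ii)}]
For an integer $m\ge a$, put
\[
r_j=b_j+m\ge0,\qquad \ell=2+\sum_jr_j=k+(n-1)m.
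\]
If $k>0$, then $m/\ell=\mu_*(n,k,a)$ for $m=a$. If $k\le0$, then $m/\ell\to1/(n-1)=\mu_*(n,k,a)$ as $m\to\infty$. In either case we can fix $m$, and then $0<\delta<1$, so that
\[
\lambda<\Phi(\mu),\qquad\text{where }\mu:=\frac{m+\delta}{\ell-\delta}.
\]

\smallskip
\emph{Step 1: a split bundle.}
On $C=\CP^1$ choose pairwise disjoint reduced divisors $D_j$ of degrees $r_j$, and let $D=\sum D_j$. Choose a positive area form $\sigma$ and a nonnegative smooth $2$-form $\tau$, both of integral $2\pi$, such that $\tau$ vanishes on an open neighbourhood $U$ of $D$. Give $L_0=\OO(\ell)$ a metric with curvature form $\delta\sigma+(\ell-\delta)\tau$. For $1\le j\le n-1$, give $L_j=\OO(-m)$ a metric with curvature form $\delta\sigma-(m+\delta)\tau$. These metrics exist because the forms have the correct integrals.

Let $h$ be the orthogonal sum metric on $E_0=L_0\oplus N_0$, where $N_0=\bigoplus_{j\ge1}L_j$. Its curvature form is
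\[
\delta\sigma\,\mathrm{Id}+(\ell-\delta)\tau\,\diag(1,-\mu,\dots,-\mu).
\]
By Lemma~\ref{cone}, this curvature, divided by $\sigma$, is admissible for $L_0$ at every point of $C$. At points of $\overline U$ it is admissible for every line.

\smallskip
\emph{Step 2: changing the holomorphic structure.}
Identify $TC$ with $L_0(-D)$, which has degree $2$. Let $t\colon TC\to L_0$ be the natural map, with simple zeros along $D$. Choose smooth bundle maps $\phi_j\colon TC\to L_j$ that are holomorphic and nonzero near $D_j$, and vanish near the other points of $D$. Put $\phi=(\phi_j)\colon TC\to N_0$. Since $\bar\partial\phi$ vanishes near $D$, the $\operatorname{Hom}(L_0,N_0)$-valued form $\psi=(\bar\partial\phi)t^{-1}$ is smooth on $C$.

For $\eps>0$, let $E_\eps$ be the smooth bundle $E_0$ with the holomorphic structure
\[
\bar\partial_\eps(\xi,\eta)=(\bar\partial\xi,\ \bar\partial\eta-\eps\psi\xi).
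\]
Integrability is automatic on a curve. Define
\begin{align*}
\iota_\eps&\colon TC\to E_\eps,& \iota_\eps(v)&=(tv,\eps\phi v),\\
q_\eps&\colon E_\eps\to\textstyle\bigoplus_{j\ge1}L_j(D_j),& q_\eps(\xi,\eta)&=\eta-\eps\phi t^{-1}\xi.
\end{align*}
Both maps are holomorphic by the choice of $\psi$, and $q_\eps\iota_\eps=0$. The map $\iota_\eps$ vanishes nowhere. The map $q_\eps$ is clearly onto away from $D$. At a point of $D_j$ it sends $L_0$ onto the fibre of $L_j(D_j)$, and $L_i$ onto the fibre of $L_i(D_i)$ for $i\ne0,j$, so it is onto there too. As $L_j(D_j)\simeq\OO(b_j)$, we have an exact sequence of holomorphic bundles
\[
0\longrightarrow TC\longrightarrow E_\eps\longrightarrow N\longrightarrow0.
\]

\smallskip
\emph{Step 3: the metric.}
As $\eps\to0$, the Chern curvature of $(E_\eps,h)$ converges uniformly on $C$ to that of $(E_0,h)$. The line $\iota_\eps(TC)$ converges to $L_0$ uniformly on $C\setminus U$. By Step 1, Lemma~\ref{cone}(i) and compactness, we can therefore fix $\eps>0$ so that the curvature of $(E_\eps,h)$ is admissible for $\iota_\eps(TC)$ at every point.

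Thus at each point the equation \eqref{compatible} has a solution $R\in\mathcal K$. The equation is given by a surjective linear bundle map and $\mathcal K$ is open, so it has smooth local solutions in $\mathcal K$. Since $\mathcal K$ is convex, a partition of unity gives a global one. Lemma~\ref{realization} now produces a K\"ahler manifold containing $C$, with normal bundle $N$, whose curvature along $C$ lies in $\mathcal K$. The curvature remains in $\mathcal K$ on a neighbourhood $M$ of $C$. There $H>0$ and $\lambda_M(g)\ge\lambda$.
\end{proof}

\section{Pinching obstruction on compact surfaces}

Let $(M^2,g)$ have $H>0$. At a given point choose a unitary basis $e_1,e_2$ that diagonalizes the Ricci tensor, and write
\[
\alpha=H(e_1)\le\beta=H(e_2),\qquad\gamma=R(e_1,\bar e_1,e_2,\bar e_2).
\]
The Ricci eigenvalues are $\rho_1=\alpha+\gamma$ and $\rho_2=\beta+\gamma$. Put $dV=\omega_g^2/(8\pi^2)$. The Chern forms of $g$ satisfy $c_1^2=P\,dV$ and $c_2=G\,dV$, where
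\[
P=2\rho_1\rho_2,\qquad
2G=(\rho_1+\rho_2)^2-2(\rho_1^2+\rho_2^2)+\sum|R_{i\bar jp\bar q}|^2.
\]
The first two terms of $2G$ add up to $-(\alpha-\beta)^2$, and the last is at least $\alpha^2+\beta^2+4\gamma^2$. Hence
\begin{equation}\label{euler}
G\ge\alpha\beta+2\gamma^2.
\end{equation}
The positivity of $G$ goes back to Bishop and Goldberg \cite{BG}. We need a quantitative comparison of $G$ with the positive and negative parts $P_\pm=\max\{\pm P,0\}$.

\begin{lemma}\label{chern}
If $s>5$ and $\lambda_{\{p\}}(g)\ge s^{-2}$, then at $p$
\[
G\ge\frac{\sqrt6}{s-5}P_-+\frac{\sqrt2}{s+5/2}P_+.
\]
\end{lemma}

\begin{proof}
Rescale so that $\beta=1$. Then $s^{-2}\le\alpha\le1$.

Suppose first that $P<0$, so that $y:=-\gamma$ satisfies $\alpha<y<1$. Since $s^{-2}=\Phi((s-1)/4)$, Lemma~\ref{two-plane} gives $y/\alpha\le(s-1)/4$. Therefore
\begin{equation}\label{negative}
P_-=2(y-\alpha)(1-y)\le2y(1-y)\,\frac{s-5}{s-1}.
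\end{equation}
By \eqref{pointwise} we have $\alpha>4y^2$, and then
\[
\alpha-4y^2\ge s^{-2}(1+\alpha+4y)\ge s^{-2}(1+2y)^2.
\]
With \eqref{euler} this gives $G\ge s^{-2}(1+2y)^2+6y^2$. For $s>5$ we also have $s^2/(s-1)-\sqrt6\le s-1$, because $2+1/4<\sqrt6$. The inequality of arithmetic and geometric means now yields
\begin{align*}
2\sqrt6\,y(1-y)&=2\sqrt6\,y(1+2y)-6\sqrt6\,y^2\\
&\le\frac{s-1}{s^2}(1+2y)^2+6\Bigl(\frac{s^2}{s-1}-\sqrt6\Bigr)y^2\le(s-1)G.
\end{align*}
By \eqref{negative}, $\sqrt6\,P_-\le(s-5)G$.

Suppose next that $P\ge0$, and put $\kappa=(s+5/2)/\sqrt2$. By \eqref{euler},
\[
\kappa G-P\ge2(\kappa-1)\gamma^2-2(1+\alpha)\gamma+(\kappa-2)\alpha.
\]
This quadratic polynomial in $\gamma$ is nonnegative, since
\begin{align*}
2(\kappa-1)(\kappa-2)&=\bigl(s+\tfrac52-\sqrt2\bigr)\bigl(s+\tfrac52-2\sqrt2\bigr)\\
&\ge(s+1)\bigl(s-\tfrac13\bigr)\ge s^2+3\ge\frac{(1+\alpha)^2}{\alpha}.\qedhere
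\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We use Demailly's weak holomorphic Morse inequality in degree zero \cite{Demailly}. For a Hermitian line bundle $(L,h)$ on a compact surface, it bounds $\vol(L)$ by the integral of $c_1(L,h)^2$ over the set where $c_1(L,h)$ is positive definite. Taking $L=K_M^{-1}$ with the metric induced by $g$, we obtain
\[
\int_MP_+\,dV\ge\vol(-K_M).
\]
Since $\int_MP\,dV=K_M^2$, it follows that
\[
\int_MP_-\,dV\ge\vol(-K_M)-K_M^2.
\]
Now integrate Lemma~\ref{chern} and use $\int_MG\,dV=\chi(M)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{compact}]
Write $K=K_M$, $\chi=\chi(M)$, $v=\vol(-K)$, and $\delta=(d-2)^2/d\ge1/3$. The surface is rational \cite{Hitchin}, so $K^2=12-\chi$. We claim that
\begin{equation}\label{claim}
v-K^2\ge\tfrac1{36}\max\{\chi,\delta\}.
\end{equation}
By adjunction $K\cdot C=d-2$, so the $\mathbb Q$-divisor $D=-K-\frac{d-2}dC$ satisfies $D^2=K^2+\delta$. Riemann--Roch and Serre duality give $\vol(D)+\vol(-D)\ge D^2$. Also $v\ge\vol(D)$. Hence
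\begin{equation}\label{excess}
v-K^2\ge\delta\qquad\text{unless $-D$ is big}.
\end{equation}

If $\chi\le12$, then $h^0(-K)\ge K^2+1>0$. An anticanonical divisor must contain $C$, because $-K\cdot C<0$. So $D$ is $\mathbb Q$-effective and $-D$ is not big. Thus $v-K^2\ge\delta\ge\chi/36$, and \eqref{claim} holds.

If $\chi\ge13$, then $v-K^2\ge\chi-12\ge\chi/13$. By \eqref{excess}, it remains to treat the case where $-D$ is big. Then $K+C=-D+\frac2dC$ is big as well. The logarithmic Bogomolov--Miyaoka--Yau inequality (\cite{Miyaoka}, \cite[Theorem~0.1]{Langer}) states that $(K+C)^2\le3\chi(M\setminus C)$ for a smooth curve $C$ such that a positive multiple of $K+C$ is effective. Here it reads $8-\chi+d\le3\chi-6$. Consequently
\[
\delta\le d-2\le4\chi-16\le36(\chi-12)\le36(v-K^2),
\]
which completes the proof of \eqref{claim}.

By Theorem~\ref{main1}(i), $\lambda_M(g)\le1/25$. So \eqref{volume} applies to every $s>\lambda_M(g)^{-1/2}$, and it gives $s-5\ge\sqrt6\,(v-K^2)/\chi$. The corollary follows from \eqref{claim}, since $\sqrt6/36>1/15$.
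\end{proof}

\begin{proof}[Proof of Corollary~\ref{hirzebruch}]
Let $g$ be any K\"ahler metric on $\FF_d$ with $H>0$, and let $s>\lambda_{\FF_d}(g)^{-1/2}\ge5$. We have $\chi=4$ and $K^2=8$. The case $\chi\le12$ of the preceding proof, applied to the negative section, gives $v-K^2\ge(d-2)^2/d$. Hence $v\ge(d+2)^2/d$, and \eqref{volume} implies
\[
4d\ge\frac{\sqrt6\,(d-2)^2}{s-5}+\frac{\sqrt2\,(d+2)^2}{s+5/2}.
\]
Dropping the last term gives $s\ge5+\sqrt6\,(d-2)^2/(4d)$.

To use both terms, put $c=\sqrt6+\sqrt2<4$ and $\theta=\sqrt6/c\in(0.63,0.64)$. By the Cauchy--Schwarz inequality,
\[
4d\ge\frac{c\,(d+2-4\theta)^2}{s-(15\theta-5)/2}\ge\frac{c\,d\,(d+4-8\theta)}{s-(15\theta-5)/2}.
\]
Therefore
\[
s\ge\frac c4(d-1.12)+2.2\ge\frac c4(d+1).
\]
Let $s$ decrease to $\lambda_{\FF_d}(g)^{-1/2}$. Since $16/c^2=8-4\sqrt3$, both upper bounds follow.
\end{proof}

\end{document}
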